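\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{EFX Allocations Exist for Three Types of Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider allocations that are envy-free up to any good (EFX) when $m$ indivisible goods come in three types. We prove that a complete EFX allocation exists for any number $n$ of agents with nonnegative additive valuations. This settles the three-type case of a question of Gorantla, Marwaha and Velusamy, who proved existence for two types. It also separates goods from chores, for which three types admit a counterexample. The allocation can be chosen to have a bounded number of distinct bundles. As a consequence, it can be computed in time polynomial in $n$, $\log m$ and the encoding length of the valuations.
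\end{abstract}

\section{Introduction}

Indivisible goods often cannot be divided without envy. A central relaxation is \emph{envy-freeness up to any good} (EFX)~\cite{CKM}: no agent should prefer a proper subset of another agent's bundle to her own bundle. Whether complete EFX allocations always exist under additive valuations is a major open problem of fair division.

We study this problem in the high-multiplicity setting, where the numbers of agents and goods are arbitrary but the goods fall into few \emph{types}. For two types, Gorantla, Marwaha and Velusamy~\cite{GMV} proved that EFX allocations exist, and asked what happens with three or more. Davidiuk, Dementiev, Ignatiev and Sagunov~\cite{DDIS} added Pareto optimality for two types with positive values, and again listed existence for three types as open.

For three types, Dementiev, Pribytkov and Sagunov~\cite{DPS} decide whether an exactly envy-free allocation exists in time $(nm)^{\Oh(\sqrt n)}$. They ask whether the geometry of few types can also be used to compute EFX allocations. The first obstacle is existence. For \emph{chores}, two types always admit an EFX allocation~\cite{ALRS}, but He and Tao~\cite{HT} found an instance with three types that has none.

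\paragraph{Our contribution.}
We prove that every instance with three types of goods has a complete EFX allocation (Theorem~\ref{thm:main}). We then show that one can be found in polynomial time, even when the multiplicities are written in binary (Theorem~\ref{thm:alg}). The guarantee also covers the removal of goods of value zero.

The proof first makes one type so scarce that nobody needs to receive two copies of it. The agents split into two classes according to which of the other two types they prefer. Each class chooses bundles from a menu in which only the last good of a bundle has a price. The prices then tell us how to hand out the remaining type. The difficulty is that moving one scarce good between the classes changes their demands by whole bundles, so some supplies are skipped. We cover these supplies with one mixed bundle. There are two ways to adjust the other bundles to it, and we show that they cannot both fail.

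\paragraph{Related work.}
For additive goods, EFX allocations are known to exist for identically ordered valuations~\cite{PR}, three agents~\cite{CGM}, three types of \emph{agents}~\cite{HGNV}, at most $n+3$ goods~\cite{Mah}, and four agents with at most nine goods~\cite{AFM}. They exist in general if fewer than $n$ goods may be left unallocated~\cite{CKMS}. For submodular valuations they need not exist~\cite{Akr}.

Several of our ingredients come from earlier work. Rounds of favorite goods and sorting the agents by a ratio of values appear in~\cite{GMV}. Our prices play the role of envy-eliminating payments~\cite{HS}. Allocations with one mixed bundle are used for two types in~\cite{DDIS}, and water filling in~\cite{DDI}. We also use envy-cycle elimination~\cite{LMMS}, minimal envied bundles~\cite{CKMS}, and divisions that remain envy-free whichever agent leaves, which Meunier and Su~\cite{MS} introduced for cakes.

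\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:alg} states the existence theorem and derives the algorithm from it. Sections~\ref{sec:scarce}--\ref{sec:merge} prove the existence theorem.

\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Agents and goods.}
There are $n\ge1$ agents and three types $a,b,c$, with $m_a,m_b,m_c$ copies and $m=m_a+m_b+m_c$. A bundle is written $x=pa+qb+rc$ with nonnegative integers $p,q,r$. Its size is $|x|=p+q+r$.

\paragraph{Valuations.}
Agent $i$ has values $v_i(a),v_i(b),v_i(c)\ge0$, and $v_i$ is extended linearly.

\paragraph{Allocations and EFX.}
A partial allocation gives each agent $i$ a bundle $x_i$ without exceeding the supplies. It is \emph{complete} if it uses all goods. It is \emph{EFX} if $v_i(x_i)\ge v_i(x_j-g)$ for all agents $i,j$ and every type $g$ present in $x_j$.

\paragraph{Envy cycles.}
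The bundles of any partial allocation can be permuted so that no agent is worse off and some bundle is envied by nobody~\cite{LMMS}. Such a permutation preserves EFX.

\section{Algorithm}\label{sec:alg}

The algorithm rests on the following theorem, which is our main result.

\begin{theorem}\label{thm:main}
Every instance with three types of goods and nonnegative additive valuations has a complete EFX allocation. Moreover, it has one with at most $36$ distinct bundles.
\end{theorem}

We postpone the proof and first explain how to find such an allocation. Assume that the values are integers given in binary.

\paragraph{Description.}
Try every $h\le36$ and all positive integers $n_1,\dots,n_h$ with sum $n$. We look for bundles $z_1,\dots,z_h$, where $z_j$ is to be given to $n_j$ agents. Whether agent $i$ satisfies EFX when holding $z_j$ is determined by the signs of the coordinates of the bundles and of the affine functions $v_i(z_j)-v_i(z_l)+v_i(g)$.

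For each realizable vector of signs, use bipartite matching to test whether the agents can be assigned to the bundles. If they can, solve the integer program that asks for nonnegative $z_1,\dots,z_h$ with these signs and with $\sum_j n_jz_j=m_aa+m_bb+m_cc$.

\paragraph{Correctness and running time.}
Any output is a complete EFX allocation, and some trial succeeds by Theorem~\ref{thm:main}. There are $\Oh(n)$ affine functions in at most $108$ variables, so only $n^{\Oh(1)}$ sign vectors are realizable over the reals. They can be listed by linear programming, adding one function at a time. Integer programs with a fixed number of variables are solvable in polynomial time~\cite{Len}. This gives the following.

\begin{theorem}\label{thm:alg}
For three types of goods, a complete EFX allocation can be computed in time polynomial in $n$, $\log m$ and the encoding length of the valuations.
\end{theorem}

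\section{Making One Type Scarce}\label{sec:scarce}

We now begin the proof of Theorem~\ref{thm:main}. There are finitely many allocations, and each is EFX for a closed set of valuations. It therefore suffices to treat \emph{generic} valuations: all values are positive, and no ratio $v_i(g)/v_i(h)$ with $g\ne h$ is an integer. In particular, each agent $i$ has a unique favorite type $f_i$.

\begin{lemma}\label{lem:fav}
Adding one copy of $f_i$ to the bundle of every agent $i$ preserves EFX.
\end{lemma}
\begin{proof}
Every proper subset of $x_j+f_j$ is empty, or consists of a proper subset of $x_j$ and one more good. Its value to agent $i$ is at most $v_i(x_i)+v_i(f_i)$.
\end{proof}

Remove such rounds of favorites from the supply for as long as possible. After renaming the types, \emph{more than $m_a$ agents have favorite type $a$}. We assume this from now on.

A \emph{solution} is a complete EFX allocation with at most $12$ distinct bundles. Restoring the rounds at most triples this number, so it remains to find a solution. In an EFX allocation, two bundles that agree outside a type $g$ differ by at most one copy of $g$. Hence a complete EFX allocation is a solution whenever deleting one type leaves at most six distinct bundles.

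\paragraph{Two classes.}
Scale the valuations so that $v_i(c)=1$, and put
\[
\alpha_i=v_i(a),\qquad \beta_i=v_i(b),\qquad \rho_i=\alpha_i/\max\{\beta_i,1\}.
\]
Let $B=\{i:\beta_i>1\}$ and $C=\{i:\beta_i<1\}$. By genericity, neither $\alpha_i$ nor $\rho_i$ is an integer. Every bundle below contains at most one $a$. An agent is a \emph{winner} if she holds an $a$, and a \emph{loser} otherwise. Each definition and lemma has a mirror image, obtained by exchanging $(B,b)$ with $(C,c)$ and rescaling.

\section{Pricing the Bundles}\label{sec:menus}

In this section we distribute copies of $a$ and $b$ within the class $B$. Fix $K$ larger than $1$ and all $\beta_i$. For $x\ge0$ and $1\le\beta<K$, let
\[
\pi(x)=K(\fl{x}+1-x),\qquad F_\beta(x)=\beta\fl{x}+\max\{\beta-\pi(x),0\}.
\]
For $x<0$ let $F_\beta(x)=x$. The function $F_\beta$ is continuous and nondecreasing. For $x\ge0$ and $\beta\ge\beta'$ we have $F_\beta(x+1)=F_\beta(x)+\beta$ and
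\begin{equation}\label{eq:F}
(\beta-\beta')\fl{x}\ \le\ F_\beta(x)-F_{\beta'}(x)\ \le\ (\beta-\beta')\ce{x}.
\end{equation}

\paragraph{Menus.}
For $\xi\ge0$ and $\eta\in\mathbb R$, the \emph{menu} $(\xi,\eta)$ makes the following offers:
\begin{itemize}
\item $\fl{\xi}b$ for free, and $(\fl{\xi}+1)b$ at price $\pi(\xi)$;
\item if $\eta>0$: $a+\fl{\eta}b$ for free, and $a+(\fl{\eta}+1)b$ at price $\pi(\eta)$;
\item if $\eta\le0$: the bundle $a$ at price $-\eta$.
\end{itemize}
In a \emph{selection}, every agent $i\in B$ takes an offer that maximizes value minus price. This maximum is her \emph{surplus}
\[
U_i=\max\{F_{\beta_i}(\xi),\ \alpha_i+F_{\beta_i}(\eta)\}.
\]
Prices are nonnegative, so her bundle is worth at least $U_i$ to her. They are only a device of the proof and are never paid.

An \emph{$\omega$-selection} is a selection with exactly $\omega$ winners. Its \emph{total} is the number of copies of $b$ it uses. A menu \emph{supports} $\omega$ if it has an $\omega$-selection. Call $\alpha_i+F_{\beta_i}(\eta)-F_{\beta_i}(\xi)$ the \emph{advantage} of agent $i$. A menu supports $\omega$ exactly when at least $\omega$ advantages are nonnegative and at most $\omega$ are positive.

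Let $\vartheta_j(\xi)$ be the $j$th largest of the numbers $\alpha_i-F_{\beta_i}(\xi)$, $i\in B$, with $\vartheta_0=\infty$ and $\vartheta_{|B|+1}=-\infty$. A menu with $\eta\le0$ supports $\omega$ exactly when $\vartheta_{\omega+1}(\xi)\le-\eta\le\vartheta_\omega(\xi)$.

\begin{lemma}\label{lem:ivt}
On a connected set of menus that all support $\omega$, the totals of the $\omega$-selections form an interval of integers.
\end{lemma}
\begin{proof}
Consider first a single menu. Switching between two tied offers that differ by one $b$ changes the total by one. Break all such ties toward the smaller bundle. The number of $b$'s that agent $i$ would take as a winner, minus the number she would take as a loser, is then a constant plus
\[
\mathbf 1[\beta_i>\pi(\eta)]-\mathbf 1[\beta_i>\pi(\xi)],
\]
where the first term is absent if $\eta\le0$. As $i$ varies, this takes at most two values, and they are consecutive. So exchanging a winner and a loser of advantage zero changes the total by at most one. These moves connect all $\omega$-selections of the menu.

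Next, any fixed selection is optimal on a closed set of menus. Indeed, as $\xi$ or $\eta$ approaches a positive integer from below, only the larger of the two corresponding offers can be chosen, and its price tends to zero. Bounded sets of menus have finitely many selections. A missing intermediate total would therefore split our connected set into two disjoint nonempty closed parts.
\end{proof}

A \emph{base of level $d$} for $B$ is a selection of total at most $m_b$ at a menu $(\xi^*,0)$ with $\fl{\xi^*}=d\ge1$. Its winners have $\rho_i>d$ and its losers have $\rho_i<d+1$.

\begin{lemma}\label{lem:base}
Let $d\ge1$ be an integer. Suppose that at least $\omega$ agents of $B$ have $\rho_i>d$ and at most $\omega$ have $\rho_i>d+1$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $B$ has a base of level $d$ with $\omega$ winners;
\item[(ii)] there is an $\omega$-selection of total $m_b$ at a menu with $\xi<d+1$, $\eta\le0$ and $F_1(\xi)-\eta\ge d$.
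\end{enumerate}
If $m_b\ge(d+1)(|B|-\omega)$, then (i) holds.
\end{lemma}
\begin{proof}
The continuous function $\vartheta(\xi)=\max\{\vartheta_{\omega+1}(\xi),\,d-F_1(\xi)\}$ is positive for $\xi<d$ and negative at $d+1$. Let $\xi^*\in[d,d+1)$ be its first zero.

The menus $(\xi,-\vartheta(\xi))$ with $0\le\xi\le\xi^*$ all support $\omega$. For $\xi\le d$, this holds because~\eqref{eq:F} gives $\alpha_i-F_{\beta_i}(\xi)\ge d-F_1(\xi)$ whenever $\rho_i>d$. For $d<\xi\le\xi^*$, it holds because $\vartheta(\xi)=\vartheta_{\omega+1}(\xi)$.

The total is $0$ at $\xi=0$ and at most $(d+1)(|B|-\omega)$ at $\xi^*$. If some total at $\xi^*$ is at most $m_b$, we get (i). Otherwise Lemma~\ref{lem:ivt} gives (ii).
\end{proof}

A base can be extended until it uses all copies of $b$.

\begin{lemma}\label{lem:lift}
Let $B\ne\emptyset$ have a base of level $d$ with $\omega$ winners and surpluses $U_i^*$. Then there are an integer $s\ge0$ and an $\omega$-selection of total $m_b$, at a menu with $\eta\ge0$ and $d\le\xi-\eta\le d+1$, such that:
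\begin{itemize}
\item $U_i\ge U_i^*+s\beta_i$ for all $i\in B$;
\item winners take $s$ or $s+1$ copies of $b$, and losers take between $d+s$ and $d+s+2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $(\xi^*,0)$ be the menu of the base, and let
\[
P=\{(\xi,\eta):\ \xi^*\le\xi\le\xi^*+1,\ \ 0\le\eta\le1,\ \ d\le\xi-\eta\le d+1\}.
\]
For $\eta\ge0$, translation by $(1,1)$ preserves all advantages and adds $\beta_i$ to $U_i$.

Cut $P$ into segments along the lines $\xi+\eta=\text{const}$. The upper end of a segment has $\xi=\xi^*$, $\eta=1$ or $\xi-\eta=d$. In each case the winners of the base have nonnegative advantage there. The lower end has $\xi=\xi^*+1$, $\eta=0$ or $\xi-\eta=d+1$. There the losers of the base have nonpositive advantage. Advantages are continuous and monotone along the segment, so the menus on it that support $\omega$ form a nonempty interval.

The menus of $P$ that support $\omega$ thus form a compact set meeting each segment in a nonempty interval. Such a set is connected. It contains $(\xi^*,0)$ and $(\xi^*+1,1)$, so the union of its translates by $(s,s)$, $s=0,1,\dots$, is also connected. The totals on this union are unbounded. By Lemma~\ref{lem:ivt}, the total $m_b$ occurs in some $P+(s,s)$, and the stated bounds hold throughout that polygon.
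\end{proof}

\section{Filling with the Last Type}\label{sec:fill}

We next show how prices let us hand out any number of copies of $c$. Consider a partial EFX allocation in which only copies of $c$ are unallocated and the agents of $C$ hold no $b$. Write $x_j=y_j+r_jc$, where $y_j=p_ja+q_jb$ and $p_j\in\{0,1\}$. Give each agent $j$ a real \emph{offset} $\mu_j$. The losers of $C$ share an offset $t_0$, and the winners of $C$ share an offset $t_1$.

\begin{lemma}\label{lem:fill}
The remaining copies of $c$ can be added so that the result is EFX, provided that:
\begin{enumerate}
\item[(F1)] for some integer $d\ge1$ we have $d\le t_0-t_1\le d+1$, the winners of $C$ have $\alpha_i>d$, and the losers of $C$ have $\alpha_i<d+1$;
\item[(F2)] $v_i(y_i)+\mu_i\ge p_j\max\{\alpha_i,1\}+q_j\beta_i+\mu_j$ for all $i\in B$ and all $j$;
\item[(F3)] $q_j+\mu_j\le t_{p_j}$ for all $j\in B$.
\end{enumerate}
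Condition (F3) may be replaced by
\begin{enumerate}
\item[(F3$'$)] $t_1\ge0$, and initially $\mu_j=r_j$ for $j\in C$ and $\mu_j\le r_j=0$ for $j\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each next copy to an agent $j$ with the least current value of $r_j-\mu_j$. Break ties in favor of losers if $t_0-t_1=d$, and in favor of winners otherwise. Under (F3$'$), favor $C$ over $B$ before applying this rule. It suffices to check that no agent $i$ envies a proper subset of $x_j+c$.

If $i\in B$, then (F2) and $r_i-\mu_i\ge r_j-\mu_j$ give
\[
v_i(x_i)\ge p_j\max\{\alpha_i,1\}+q_j\beta_i+r_j.
\]
The right side bounds the value of every proper subset of $x_j+c$.

Now let $i\in C$, and suppose that $j\in C$ or that (F3) holds. Put $z=q_j+r_j$. Agent $i$ values every proper subset of $x_j+c$ at no more than $p_j\max\{\alpha_i,1\}+z$. Moreover,
\[
z\le r_i+t_{p_j}-t_{p_i},
\]
and the inequality is strict if the tie rule favors $i$ over $j$. If $p_i=p_j$, then $z\le r_i$. If $i$ is a loser and $j$ a winner, then $z<r_i-d$, so $z+d+1\le r_i$. If $i$ is a winner and $j$ a loser, then $z<r_i+d+1$, so $z\le r_i+d$. In all three cases the claim follows from (F1).

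Finally, let $i\in C$ and $j\in B$ under (F3$'$). Then $r_i-\mu_i>r_j$, so $i$ has gained at least $r_j+1$ copies of $c$. Her initial bundle is worth at least every proper subset of $y_j$, by EFX. It is also worth at least $v_i(y_j)-1$. This follows from EFX if $y_j$ contains a $b$, and from (F1) and $t_0\ge d$ if $y_j=a$. The claim follows.
\end{proof}

Usually $B$ will hold a selection, and its offsets will be the negated prices. In that case, given (F1), condition (F2) holds whenever
\begin{equation}\label{eq:check}
U_i\ge\max\{t_0,\ \alpha_i+t_1\}\ \text{ for all } i\in B,\qquad\text{and}\qquad \eta=t_1\le0\ \text{ or }\ 0\le\eta\le\xi-1.
\end{equation}
Indeed, \eqref{eq:check} implies $U_i\ge 1+t_1$ and $U_i\ge 1+F_{\beta_i}(\eta)$. Condition (F3) holds whenever $t_0\ge F_1(\xi)$ and $t_1\ge F_1(\eta)$. Every application below has at most six distinct bundles $y_j$, so it yields a solution.

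We can now treat instances in which both $b$ and $c$ are plentiful.

\begin{lemma}\label{lem:two}
Suppose that $B$ and $C$ have bases of levels $d_B$ and $d_C$, with $m_a$ winners altogether. A solution exists in each of the following cases:
\begin{enumerate}
\item[(a)] $d_B=d_C$;
\item[(b)] every agent of $B$ has base surplus at least her value for $(d_C+1)c$, and every agent of $C$ has base surplus at least her value for $(d_B+1)b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend both bases by Lemma~\ref{lem:lift} and its mirror image. Each extended selection is EFX within its class, since every proper subset of an offer is contained in a free offer. Together they allocate all goods and have at most eight distinct bundles. If one class is empty, we may assume that it is $C$. We then extend only the base of $B$ and use the filling constructions below.

(a) Let $d=d_B=d_C$. Associate with each extended menu the pair $(\fl{\xi},\fl{\eta})$. Both pairs belong to the chain
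\[
(d,0)<(d+1,0)<(d+1,1)<(d+2,1)<\cdots.
\]
Let $(k,l)$ be the pair of $B$. Call a bundle \emph{basic} if it consists of at most $k$ goods of types $b,c$, or of one $a$ and at most $l$ such goods. No agent of $B$ envies a basic bundle, and all proper subsets of their bundles are basic. If $C$ has the same pair, the same holds for $C$, and the two selections form a solution.

Otherwise, by symmetry, $C$ has the later pair. Discard its selection, and let $(k',l')$ be the successor of $(k,l)$ in the chain. There are enough copies of $c$ to give $a+l'c$ to each winner of the base of $C$ and $k'c$ to each loser. These winners have $\alpha_i>d$ and these losers have $\alpha_i<d+1$, so none of them envies a basic bundle. All proper subsets of their bundles are basic. The partial allocation is therefore EFX. Apply Lemma~\ref{lem:fill} with $t_0=F_1(\xi)$ and $t_1=F_1(\eta)$, where $(\xi,\eta)$ is the menu of $B$. Conditions (F1), \eqref{eq:check} and (F3) follow from $d\le\xi-\eta\le d+1$ and~\eqref{eq:F}.

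(b) Let $s$ and $s'$ be the integers that Lemma~\ref{lem:lift} gives for $B$ and $C$. By symmetry, $s\le s'$. No agent of $B$ envies $(d_C+1+s)c$ or $a+sc$. If $s=s'$, these two bundles contain all proper subsets of the bundles of $C$. The mirror statement also holds, so the two selections form a solution.

If $s<s'$, discard the selection of $C$. There are enough copies of $c$ to give $a+sc$ to each winner of its base and $(d_C+1+s)c$ to each loser. Each agent of $C$ then gets at least her base surplus plus the value of $sc$. So she envies none of $(d_B+1+s)b$, $a+sb$, $(d_C+s)c$ and $a+sc$, and the partial allocation is EFX. With $t_0=d_C+1+s$, $t_1=s$ and $d=d_C$, conditions (F1), \eqref{eq:check} and (F3$'$) hold.
\end{proof}

\section{Placing a Mixed Bundle}\label{sec:mixed}

This section handles the supplies that the menus skip. We prepare $n-1$ bundles, called \emph{pieces}, that can be assigned whichever agent is left out. That agent takes the remaining goods, or a part of them.

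Let $\nu_a=m_a$, and let $\nu_b,\nu_c\ge0$ be integers with $\nu_a+\nu_b+\nu_c=n-1$. Suppose that each agent approves some of the three \emph{options} $a,b,c$. The approvals are \emph{balanced} if, for every nonempty set $S$ of options, more than $\nu_S=\sum_{o\in S}\nu_o$ agents approve an option in $S$. By Hall's theorem, after any one agent is removed, the others can then be assigned to approved options so that option $o$ gets exactly $\nu_o$ agents.

\begin{lemma}\label{lem:mixed}
Let $\bar q,\bar t\ge0$ be real and let $N_i=\max\{\bar q\beta_i,\bar t\}$. Let agent $i$ approve $a$ if $\alpha_i>N_i$, approve $b$ if $\bar q\beta_i=N_i$, and approve $c$ if $\bar t=N_i$. Suppose that these approvals are balanced, and that the goods can be split into:
\begin{itemize}
\item $\nu_a$ pieces equal to $a$;
\item $\nu_b$ pieces of type $b$ with sizes in $[\bar q,\bar q+1]$, and $\nu_c$ pieces of type $c$ with sizes in $[\bar t,\bar t+1]$;
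\item a remainder $Q_0$ with at most $\bar q+1$ copies of $b$ and at most $\bar t$ copies of $c$, such that $v_i(Q_0)\ge N_i$ for some $i$.
\end{itemize}
Then a solution exists.
\end{lemma}

\paragraph{High-level idea.}
We move goods from the remainder to the pieces for as long as somebody still accepts the remainder. The pieces containing $a$ may grow by copies of $b$ or by copies of $c$, so there are two versions of the process. Each can end badly, but a comparison shows that they cannot both do so.

\begin{proof}[Proof of Lemma~\ref{lem:mixed}]
Fix $g\in\{b,c\}$. At a \emph{point} $(s,q,t)\ge(-1,\bar q,\bar t)$, let agent $i$ value the options $a,b,c$ at $A_i(s)$, $q\beta_i$ and $t$, respectively. Here $A_i(s)=\alpha_i+sv_i(g)$ for $s\ge0$. On $[-1,0]$ the function $A_i$ is affine, with $A_i(-1)=N_i$ if $\alpha_i>N_i$ and $A_i(-1)=-1$ otherwise. Thus the value of each option is continuous and strictly increasing in its coordinate.

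Let $u_i$ be the largest of the three values. A point is \emph{balanced} if the approvals are balanced when each agent approves her best options. By assumption, $(-1,\bar q,\bar t)$ is balanced.

\medskip\noindent\textbf{Step 1: a balanced point can be increased.}
Let $p$ be balanced and let $\varepsilon>0$. Let $\Sigma$ be the triangle of points $p'\ge p$ whose coordinate sum exceeds that of $p$ by $\varepsilon$. We claim that $\Sigma$ contains a balanced point.

At $p'\in\Sigma$, let every agent spread one unit of weight over her best options. Let $z_o$ be the weight on option $o$ minus $\nu_o+\frac13$, so that $\sum_o z_o=0$. Let $Z(p')$ be the set of vectors $z$ obtainable in this way. For a vector $z$, let $R(z)$ be the set of points of $\Sigma$ that exceed $p$ only in coordinates where $z$ is minimal. The correspondence $(p',z)\mapsto R(z)\times Z(p')$ maps the compact convex set $\Sigma\times[-n,n]^3$ to itself. It has a closed graph and nonempty convex values, so it has a fixed point $(p',z)$ by Kakutani's theorem~\cite{Kak}.

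Let $S$ be the set of coordinates in which $p'$ exceeds $p$. More than $\nu_S$ agents had a best option in $S$ at $p$, and at $p'$ all their best options lie in $S$. If $|S|<3$, this gives $\sum_{o\in S}z_o>0$. That is impossible, because the minimal coordinates of $z$ are nonpositive. Hence $|S|=3$ and $z=0$. Every nonempty set $S'$ of options now has weight greater than $\nu_{S'}$, so $p'$ is balanced.

\medskip\noindent\textbf{Step 2: an extremal configuration.}
A \emph{$g$-configuration} consists of a balanced point $(s,q,t)$ and a split of the goods, obtained from the given split by moving goods from $Q_0$ to the pieces, such that:
\begin{itemize}
\item each $a$-piece is $a+jg$ with $j\in[s,s+1]$, each $b$-piece is $jb$ with $j\in[q,q+1]$, and each $c$-piece is $jc$ with $j\in[t,t+1]$;
\item the remainder $Q$ equals $Q_0$ or contains a $b$, and $v_i(Q)\ge u_i$ for some $i$.
\end{itemize}
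The given split at the point $(-1,\bar q,\bar t)$ is a $g$-configuration. Choose one that minimizes $|Q|$ and, subject to this, maximizes $s+q+t$. It exists by compactness, since $v_i(Q)\ge u_i$ bounds the point.

Call a bundle $x$ \emph{large} if $v_i(x)>u_i$ for some agent $i$, and call such an agent a \emph{witness} for $x$. Otherwise $x$ is \emph{small}. Every large subset of $Q_0$ contains a $b$. The goods moved so far include at most $\bar q$ copies of $b$ and at most $\bar t$ copies of $c$, so an $a$-piece without its $a$ is small. The other proper subsets of pieces are small by the upper bounds on $j$. By the lower bounds on $j$, agent $i$ values any piece of one of her best options at $u_i$ or more.

Suppose that all proper subsets of $Q$ are small. Give $Q$ to an agent with $v_i(Q)\ge u_i$, and assign the pieces to the others according to their best options. This is a solution with at most seven distinct bundles. We may therefore assume that $Q$ has a large proper subset. By the bounds on $Q_0$, the bundle $Q$ then contains both $b$ and $c$.

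We claim that exactly one of $Q-b$ and $Q-c$ is large. Suppose that both are. If some piece has $j$ at the lower end of its interval, we can move one more good from $Q$ to it, which decreases $|Q|$. Otherwise Step~1 with a small $\varepsilon$ increases $s+q+t$ while keeping the split valid and $Q$ large. Both contradict our choice.

\medskip\noindent\textbf{Step 3: finishing when $Q-g$ is large.}
Let $h$ be the other type in $\{b,c\}$, so $Q-h$ is small. Let $y$ be the smallest large bundle of the form $Q-jg$. All proper subsets of $y$ are small. A witness for $y$ is also a witness for $Q-g$, so she prefers $h$ to $g$. It follows that $|y|$ exceeds the coordinate of option $h$. Hence $|y|$ is at least the size of every $h$-piece.

Give $y$ to a witness and assign the pieces to the others as before. This partial allocation is EFX, and every agent $i$ has value at least $u_i$. Hand out the remaining $|Q|-|y|$ copies of $g$ one at a time. Each time, eliminate envy cycles and add the copy to an unenvied bundle $x$. We check that nobody envies a proper subset of $x+g$.
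\begin{itemize}
\item Removing $g$ leaves $x$.
\item Removing $a$ leaves only copies of $g$, all taken from $Q_0-y$. As $y$ contains a $b$, these are at most $\bar q$ copies of $b$ or at most $\bar t$ copies of $c$. This bundle is small.
\item If $x$ contains $h$, then it grew from $y$ or from an $h$-piece. So $x+g-h$ has at most $|Q|-1$ goods and no more copies of $g$ than $Q$. An agent who prefers $g$ to $h$ values it at no more than the small bundle $Q-h$. Any other agent values it at no more than $x$.
\end{itemize}
The final allocation is EFX. Deleting $g$ leaves at most five distinct bundles, so it is a solution.

\medskip\noindent\textbf{Step 4: comparing the two versions.}
If $s<0$, the $a$-pieces contain nothing but $a$. The configuration is then valid for both choices of $g$, and Step~3 applies to one of them. The following situation remains:
\begin{itemize}
\item a $c$-configuration $(s,q,t)$ with $s\ge0$, in which $Q-b$ is large and $Q-c$ is small;
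\item a $b$-configuration $(s',q',t')$ with $s'\ge0$, values $u_i'$ and remainder $Q'$, in which $Q'-c$ is large and $Q'-b$ is small.
\end{itemize}
We derive a contradiction. The argument is symmetric in $b$ and $c$, so assume $\Delta=s'-s\ge0$.

A witness $w$ for $Q-b$ belongs to $C$, so $|Q|-1>t$. Every $i\in B$ thus has $u_i\ge v_i(Q-c)\ge|Q|-1>t$. Hence $c$ is not a best option of any agent of $B$ in the first configuration. Likewise, $b$ is not a best option of any agent of $C$ in the second.

In the second configuration, more than $\nu_b$ agents have $b$ as a best option, and they all belong to $B$. In the first, balance for $\{a,c\}$ shows that at most $\nu_b$ agents have $b$ as their only best option. So some $j\in B$ has $a$ as a best option in the first configuration and $b$ in the second. This gives
\[
q\le\rho_j+s/\beta_j\qquad\text{and}\qquad \rho_j+s'\le q'.
\]
Therefore $q'\ge q+\Delta$. The mirror argument gives $t'\le t+\Delta$.

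Moreover, either $q'>q$, or $q'=q=\rho_j$ is not an integer. In both cases every $b$-piece of the second configuration is at least as large as every $b$-piece of the first. The $a$-pieces of the first contain no $b$. Thus $Q'-Q=\gamma c-\delta b$ with $\delta\ge0$.

A witness $i$ for $Q'-c$ belongs to $B$. Since $u_i=\max\{q\beta_i,\alpha_i+s\}$, we have
\[
v_i(Q'-c)>u_i'\ge u_i+\beta_i\Delta\ge v_i(Q-c)+\beta_i\Delta.
\]
So $\gamma>\beta_i(\delta+\Delta)\ge\delta+\Delta$. On the other hand, $u_w'=\max\{t',\alpha_w+s'\beta_w\}$, and so
\[
v_w(Q'-b)\le u_w'\le u_w+\Delta<v_w(Q-b)+\Delta.
\]
This gives $\gamma<\beta_w\delta+\Delta\le\delta+\Delta$, a contradiction.
\end{proof}

\section{Merging the Two Classes}\label{sec:merge}

It remains to decide how many copies of $a$ each class receives.

\paragraph{Setup.}
Sort all agents by decreasing $\rho_i$. Let $D$ be the integer part of the $(m_a+1)$st ratio. Since more than $m_a$ agents have favorite type $a$, we have $D\ge1$. Let $\omega_0$ be the number of agents of $B$ among the first $m_a$.

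Lemma~\ref{lem:base} applies with $d=D$ to $B$ with $\omega_0$ winners, and to $C$ with $m_a-\omega_0$ winners. If both classes have bases, Lemma~\ref{lem:two}(a) gives a solution. Otherwise, among the classes without a base, take one whose menu in alternative (ii) has the least $\fl{\xi}$. By symmetry, let it be $B$. The selection of $C$, in either alternative, shows that there are at least $\fl{\xi}$ copies of $c$ for each loser of $C$.

When $B$ has $\omega$ winners, $\omega_0\le\omega\le m_a$, the winners of $C$ will be its $m_a-\omega$ agents with the largest $\alpha_i$. The class $C$ then has $n_\omega=|C|-m_a+\omega$ losers. Let $T_\omega$ be the ceiling of the least $\alpha_i$ among its winners, with $T_{m_a}=\infty$, and put $T_{\omega_0-1}=D$. The sequence $T_\omega$ is nondecreasing, and $T_\omega\ge D+1$ for $\omega\ge\omega_0$. The winners of $C$ have $\alpha_i>T_\omega-1$, and its losers have $\alpha_i<\min\{T_{\omega-1}+1,T_\omega\}$.

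Call an $\omega$-selection \emph{feasible} if its total is $m_b$ and its menu satisfies
\[
\xi<D+1,\qquad \eta\le0,\qquad \fl{\xi}\,n_\omega\le m_c.
\]
Write $U_{\min}=\min_{i\in B}U_i$, and note that $U_{\min}\ge F_1(\xi)$.

\begin{lemma}\label{lem:done}
Suppose that a feasible $\omega$-selection and a real $\theta\in[T_{\omega-1},T_\omega]$ satisfy $F_1(\xi)\le\theta+\eta\le U_{\min}$. Then a solution exists.
\end{lemma}
\begin{proof}
Let $k=\fl{\xi}\le D$. Give $a$ to each winner of $C$ and $kc$ to each loser of $C$. Every proper subset of a bundle consists of at most $k$ goods of types $b,c$, and nobody envies such a set. Apply Lemma~\ref{lem:fill} with $t_0=\theta+\eta$, $t_1=\eta$ and $d=\min\{\fl{\theta},T_\omega-1\}$. Conditions (F1), \eqref{eq:check} and (F3) hold.
\end{proof}

\paragraph{Main argument.}
Call $\omega$ \emph{admissible} if some feasible $\omega$-selection has $U_{\min}-\eta\ge T_{\omega-1}$. By the setup, $\omega_0$ is admissible. Let $\omega\le m_a$ be the largest admissible value. Take a corresponding selection, at a menu $(\xi_0,\eta_0)$, and put $T=T_\omega$.

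If $F_1(\xi_0)-\eta_0\le T$, apply Lemma~\ref{lem:done} with $\theta=\max\{T_{\omega-1},F_1(\xi_0)-\eta_0\}$. So assume $F_1(\xi_0)-\eta_0>T$. In particular, $T$ is finite and $\omega<m_a$.

If $\vartheta_{\omega+1}(\xi_0)\le T-F_1(\xi_0)$, the selection stays optimal when $\eta$ is raised to $F_1(\xi_0)-T<0$. Lemma~\ref{lem:done} then applies with $\theta=T$. So assume $\vartheta_{\omega+1}(\xi_0)>T-F_1(\xi_0)>0$. Put $\nu=|B|-\omega-1\ge0$ and $k_0=\fl{\xi_0}$. Feasibility gives
\begin{equation}\label{eq:supply}
(\nu+1)k_0\le m_b\le(\nu+1)(k_0+1),\qquad m_c\ge k_0n_\omega.
\end{equation}

Now increase $\xi$ from $\xi_0$, keeping $\eta=-\vartheta_{\omega+1}(\xi)$. These menus support both $\omega$ and $\omega+1$. At the start, $\eta<0$ and $U_{\min}>T+\eta$. Stop as soon as one of the following holds:
\begin{enumerate}
\item[(E1)] some $(\omega+1)$-selection has total $m_b$;
\item[(E2)] $U_{\min}=T+\eta$;
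\item[(E3)] $\eta=0$.
\end{enumerate}
These conditions are closed, and we stop before $\xi=D+1$ because $\vartheta_{\omega+1}(D+1)<0$. From now on, $(\xi,\eta)$ is the menu at which we stop. It has two properties.
\begin{enumerate}
\item[(P1)] \emph{If (E1) fails, every $(\omega+1)$-selection has total less than $m_b$.} At the start, turning a loser of advantage zero into a winner gives a total of at most $m_b$. The claim follows from Lemma~\ref{lem:ivt}.
\item[(P2)] \emph{Some $\omega$-selection has total at least $m_b$.} This is clear if $\xi=\xi_0$, and it follows from~\eqref{eq:supply} if $\fl{\xi}>k_0$. Otherwise the two menus offer the same bundles and $\pi(\xi)<\pi(\xi_0)$. Add up the inequalities stating that each agent weakly prefers her old choice at the old menu and her new choice at the new menu. The prices of $a$ cancel, since both selections have $\omega$ winners. What remains says that the new total is at least the old one.
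\end{enumerate}
Put
\[
k=\fl{\xi}\le T-1,\qquad \tau=T+\eta\le\min\{U_{\min},T\},\qquad \ell=\fl{m_c/(n_\omega+1)}.
\]

\paragraph{Case 1: $\ell\ge\max\{k,\tau\}$.}
Here (E1) fails, since otherwise $\omega+1$ would be admissible. So (E2) or (E3) holds, and in both cases $\tau\ge F_1(\xi)\ge k$.

By (P2), there is an $\omega$-selection of total $m_b+x$ with $x\ge0$. One of its losers has advantage zero, and she holds at most $k+1$ goods. Turning her into a winner and using (P1) shows that $x\le k$. If $x=0$, apply Lemma~\ref{lem:done} with $\theta=T$. So assume $1\le x\le k$.

Suppose that (E3) holds. By (P1), $B$ has a base of level $k$ with $\omega+1$ winners, and all its surpluses are at least $T$. Since $m_c\ge T(n_\omega+1)$, Lemma~\ref{lem:base} gives $C$ a base of level $T-1$ with $m_a-\omega-1$ winners. If $k=T-1$, apply Lemma~\ref{lem:two}(a). Otherwise $k+1\le T-1$, so every agent of $C$ prefers the free offer $(T-1)c$ to $(k+1)b$. Then Lemma~\ref{lem:two}(b) applies.

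Suppose that (E2) holds, and let $i\in B$ have $U_i=\tau$. As $\alpha_i\ne T$, she is a loser and $F_{\beta_i}(\xi)=\tau$. Take $x$ copies of $b$ away from her. She is left with $eb$, where $0\le e\le k$, and exactly $m_b$ copies are now in use. Give her the offset $\mu_i=\tau-e\beta_i\ge0$, which preserves her surplus. For every $j\in B$ we have
\begin{equation}\label{eq:partial}
e\beta_j+\mu_i=\tau+e(\beta_j-\beta_i)\le U_j.
\end{equation}
This follows from $\tau\le U_j$ if $\beta_j\le\beta_i$, and from~\eqref{eq:F} otherwise. Also $e+\mu_i\le\tau$.

Add $\ce{\mu_i}$ copies of $c$ to her bundle. Give $\ce{\tau}c$ to each loser of $C$ and $a$ to each winner of $C$. The supply suffices because $\ell\ge\tau$. Every proper subset of a bundle consists of at most $\max\{k,\ce{\tau}-1\}\le T-1$ goods of types $b,c$, so no agent of $C$ envies one. Every $j\in B$ has value at least $U_j$, and by~\eqref{eq:partial} and $U_j\ge\max\{k\beta_j,\tau\}$ she envies none either. Apply Lemma~\ref{lem:fill} with $t_0=\tau$, $t_1=\eta$ and $d=T-1$. For the modified bundle, (F2) is~\eqref{eq:partial} and (F3) is $e+\mu_i\le\tau$. For the other bundles they hold as in Lemma~\ref{lem:done}.

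\paragraph{Case 2: $\ell<\max\{k,\tau\}$.}
Now $\ell\le T-1$ and $\ell\le U_{\min}$. We verify the hypotheses of Lemma~\ref{lem:mixed} with $\nu_b=\nu$ and $\nu_c=n_\omega$. Note that $m_a+\nu+n_\omega=n-1$.

By (E1) or (P1), there is an $(\omega+1)$-selection of total at most $m_b$. In particular, $m_b\ge\nu k$. Let $W$ be its set of winners. Let $L$ consist of its $\nu$ losers and one winner of advantage zero, and let $\beta^*=\min_{i\in L}\beta_i$. Then
\[
F_{\beta_i}(\xi)=U_i\ge\ell\ \ \text{for } i\in L,\qquad \alpha_i>\max\{k\beta_i,\ell\}\ \ \text{for } i\in W.
\]
The second bound follows from $\alpha_i\ge U_i$, and it is strict by genericity. Define
\[
(\bar q,\bar t)=
\begin{cases}
(k_0,k_0)&\text{if }\ell<k_0,\\
(\ell,\ell)&\text{if }k_0\le\ell\le k,\\
(\max\{k,\ell/\beta^*\},\ \ell)&\text{if }\ell>k.
\end{cases}
\]
In all cases $k_0\le\bar q\le\bar t\le T-1$. Hence all agents of $C$ approve $c$, and its $m_a-\omega$ winners approve $a$. All agents of $L$ approve $b$.

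We claim that all agents of $W$ approve $a$, and that $m_b\ge\nu\ce{\bar q}$. Both claims are clear if $\bar q\le k$. Otherwise $F_{\beta^*}(\xi)\ge\ell=\bar q\beta^*>k\beta^*$, which means that
\[
0<\pi(\xi)\le\beta^*(k+1-\bar q)<\beta^*.
\]
So $\bar q<k+1$ and every loser chose $(k+1)b$, which gives $m_b\ge\nu\ce{\bar q}$. An agent $i\in W$ with $\beta_i\le\beta^*$ has $\bar q\beta_i\le\ell<\alpha_i$. One with $\beta_i>\beta^*$ has $\alpha_i\ge(k+1)\beta_i-\pi(\xi)>\bar q\beta_i$. This proves both claims.

We have $|W|=\omega+1$, $|L|=\nu+1$, $W\cup L=B$ and $|C|=n_\omega+m_a-\omega>n_\omega$. The table gives a lower bound on the number of agents approving an option in each proper set $S$.
\[
\begin{array}{c|cccccc}
S&\{a\}&\{b\}&\{c\}&\{a,b\}&\{a,c\}&\{b,c\}\\\hline
\text{agents}&m_a+1&\nu+1&|C|&|B|+m_a-\omega&|C|+\omega+1&|C|+\nu+1
\end{array}
\]
Each entry exceeds $\nu_S$, and all $n$ agents approve some option. So the approvals are balanced.

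It remains to split the goods, using~\eqref{eq:supply}.
\begin{itemize}
\item If $\ell<k_0$, divide the copies of $b$ among the $\nu$ pieces and $Q_0$ so that each gets $k_0$ or $k_0+1$. Give each $c$-piece $k_0$ copies. Fewer than $k_0$ copies of $c$ remain for $Q_0$. Every $i\in B$ has $v_i(Q_0)\ge k_0\beta_i=N_i$.
\item If $\ell\ge k_0$, put $\ell$ copies of $c$ into $Q_0$, and $\ell$ or $\ell+1$ into each $c$-piece. Since $\nu\ce{\bar q}\le m_b\le(\nu+1)(\fl{\bar q}+1)$, we can form the $b$-pieces so that at most $\bar q+1$ copies remain for $Q_0$. Every $i\in C$ has $v_i(Q_0)\ge\ell=N_i$.
\end{itemize}
Lemma~\ref{lem:mixed} now gives a solution. A solution therefore exists in every case, and Theorem~\ref{thm:main} follows. \qed

\section{Conclusion}

Three types of goods always admit a complete EFX allocation, and one can be found in polynomial time in the high-multiplicity encoding. Together with~\cite{GMV,ALRS,HT}, this shows that three is the smallest number of item types at which goods and chores differ in the existence of EFX allocations.

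\paragraph{Open problems and future directions.}
\begin{itemize}
\item \textbf{Four types.} The reduction of Section~\ref{sec:scarce} works for any number of types. The later steps use that only two types remain besides the scarce one. Does EFX always exist for four types?
\item \textbf{Running time.} Our algorithm uses only the bound on the number of distinct bundles, and its exponent is large. Is there a near-linear algorithm, as there is for two types~\cite{DDIS}?
\end{itemize}

\end{document}
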